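\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}

\title[The Castelnuovo--Schottky theorem]{A short proof of the
Castelnuovo--Schottky theorem for finite subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Pareschi--Popa and Gulbrandsen--Lahoz, if an indecomposable
principally polarized abelian variety $(A,\Theta)$ of dimension $g$ contains a
theta-general subscheme of degree $g+2$ in special position with respect to
$2\Theta$, then $A$ is a Jacobian and the subscheme lies on an Abel--Jacobi
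curve. We deduce both conclusions from the vanishing of a $3\times3$
determinant. The proof invokes no earlier characterization of Jacobians, treats
reduced and nonreduced subschemes alike, and works in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Castelnuovo showed that $2r+3$ points of $\mathbb{P}^r$ in linearly general
position lie on a rational normal curve as soon as they impose only $2r+1$
conditions on quadrics. His lemma has a counterpart on a principally polarized
abelian variety $(A,\Theta)$, in which general position is measured by
translates of $\Theta$ and special position by translates of $|2\Theta|$. There
the conclusion restricts the ambient variety as well as the points (see
Section~\ref{sec:prelim} for the terminology):

\begin{thm}\label{thm}
Let $(A,\Theta)$ be an indecomposable principally polarized abelian variety of
dimension $g$ over an algebraically closed field. Suppose that a finite
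subscheme $\Gamma\subset A$ of degree $g+2$ is theta-general, and fails to
impose independent conditions on a general translate of $|2\Theta|$. Then:
\begin{enumerate}
\item \textbf{Schottky:} $(A,\Theta)$ is isomorphic to the canonically polarized
Jacobian $J(C)$ of a smooth curve $C$.
\item \textbf{Castelnuovo:} The isomorphism can be chosen so that $\Gamma$ is a
subscheme of an Abel--Jacobi curve, that is, of a translate of $C\subset J(C)$.
\end{enumerate}
\end{thm}

This is due to Pareschi--Popa \cite{PP} when $\Gamma$ is reduced, and to
Gulbrandsen--Lahoz \cite{GL} for arbitrary $\Gamma$ in characteristic other than
$2$. Grushevsky \cite[Thm.~3]{Gr} proved a variant for distinct points over the
complex numbers, under a different general position hypothesis. All three
arguments construct a family of trisecants to the Kummer variety, and then apply
the criterion of Gunning and Welters \cite{Gu,We}, which in turn rests on that of
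Matsusaka \cite{Ma}. The nonreduced case in \cite{GL} further involves scheme
structures on theta-duals and on dependence loci, a Fourier--Mukai analysis of
these schemes and their sums, a proof that $\Gamma$ is curvilinear, and a
multiplicity argument for hyperelliptic curves.

Our purpose is to give a proof which needs none of these steps. It assumes only
the basic theory of line bundles on abelian varieties \cite{Mu} and two classical
facts on Jacobians, stated in Section~\ref{sec:jac}. In particular, we do not
trade the Gunning--Welters criterion for another one, such as those of Krichever
\cite{Kr} or Schreieder \cite{Sc}. The restriction on the characteristic
disappears along the way.

The idea is as follows. Fix a subscheme $\Gamma_{g-1}\subset\Gamma$ of degree
$g-1$. The hypothesis forces any three second order theta functions vanishing on
$\Gamma_{g-1}$ to become linearly dependent on $\Gamma$. Applying this to three
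products of first order theta functions, we obtain in Section~\ref{sec:key} a
rational section $\rho$ of a homogeneous line bundle on a theta-translate. The
divisor of $\rho$ yields the Schottky statement (Section~\ref{sec:schottky}), and
its poles yield the theta-translates needed for the Castelnuovo statement
(Section~\ref{sec:castelnuovo}).

Several ingredients come from the earlier proofs. Lemma~\ref{lem:products} is
Castelnuovo's argument with products, as adapted in \cite[Prop.~3.6]{PP}. Part
(i) of Proposition~\ref{prop:lengths} and the socle argument in part (ii) are
from \cite[\S3.1]{GL}. Our curve is the one constructed in \cite{PP,GL}, and the
first identity in \eqref{eq:minors} below is a form of the trisecant relation of
\cite[Prop.~4.1]{GL}. The closing dimension count is modelled on the first case
of \cite[\S5]{GL}. Recognizing a Jacobian by restricting theta-translates to a
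curve is the idea behind \cite{Ma,Gu,We}, and families of divisors
$\Theta\cap\Theta_t$ are used to the same end in \cite{We0,Sc}. What we add is
the determinant, the use of the poles of $\rho$, and the observation that a
relation with \emph{two} points moving on the curve identifies the Jacobian
directly. Everything borrowed from these papers is proved again here.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $k$. Points are closed points, and
intersections of subschemes are scheme theoretic. Indecomposability means that
$\Theta$ is irreducible; being a principal polarization, it is also reduced. For
$g=1$ the theorem holds with $C=A$, so we assume $g\ge2$.

For $y\in A$, put $\Theta_y=\Theta-y$, and let $\theta_y$ be a section of
$\O_A(\Theta_y)$ defining it. Note that $p\in\Theta_y$ if and only if
$y\in\Theta_p$. The polarization is the isomorphism
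\[
\phi\colon A\to\widehat A,\qquad y\mapsto\P_y=\O_A(\Theta_y-\Theta).
\]
The translates of $\O_A(2\Theta)$ are the bundles
$L_\alpha=\O_A(\Theta+\Theta_\alpha)$ for $\alpha\in A$, and $\theta_y\theta_z$
is a section of $L_{y+z}$. We write $m,\pi_1,\pi_2\colon A\times A\to A$ for the
addition and the projections.

\subsection{Theta-translates}

For a closed subscheme $Z\subset A$, let
\[
T(Z)=\{y\in A\mid Z\subset\Theta_y\},
\]
regarded only as a closed subset. If $Z$ is finite of degree $d$, this is the
zero set of a section of the rank $d$ bundle
$\pi_{2*}\O_{Z\times A}(m^*\Theta)$. Hence each of its components has dimension
at least $g-d$.

\begin{deff}[\cite{PP,GL}]
A finite subscheme $\Gamma\subset A$ is \emph{theta-general} if
$T(Z')\ne T(Z)$ whenever $Z'\subset Z\subseteq\Gamma$ have degrees $d$ and $d+1$,
with $0\le d\le g$.
\end{deff}

\begin{lem}\label{lem:theta}
\begin{enumerate}
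\item[(i)] Let $S\subset A$ be a subscheme of degree two, and $p\in S$. Then
$\Theta_y\cap S$ is the reduced point $p$, for general $y\in\Theta_p$.
\item[(ii)] If $t\ne0$, then $H^0(\Theta_y,\P_t)=0$ for every $y\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
If (i) fails, then $\Theta_p\subseteq T(S)$. Since $\Theta_p$ is reduced, the
Cartier divisor $m^*\Theta$ on $S\times A$ then contains $S\times\Theta_p$. Over
each point $q\in S$ this inclusion reads $\Theta_q\supseteq\Theta_p$, and is
necessarily an equality. So the two divisors coincide, and $\phi$ is constant on
$S$. This is absurd, as $\phi$ is an isomorphism.

Part (ii) follows from $H^0(A,\P_t)=0$ and $H^1(A,\P_t(-\Theta_y))=0$, the latter
because $g\ge2$.
\end{proof}

\subsection{Dependence loci}\label{sec:dep}

\begin{deff}
The \emph{dependence locus} of a finite subscheme $Z\subset A$ is the closed
subset $\Delta(Z)$ of those $\alpha\in A$ for which
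$H^0(A,L_\alpha)\to H^0(Z,L_\alpha)$ is not surjective. Following \cite{GL}, we
call $Z$ \emph{superabundant} if $\Delta(Z)=A$.
\end{deff}

Thus the scheme $\Gamma$ in Theorem~\ref{thm} is superabundant. In order to let
$\alpha$ vary, we attach to an $\O_A$-module $N$ of finite length the sheaf
\[
\E(N)=\pi_{2*}\bigl(\pi_1^*N\otimes\O(\pi_1^*\Theta+m^*\Theta)\bigr).
\]
This is exact in $N$, and $\E(k(p))\iso\O_A(\Theta_p)$. So $\E(N)$ is a vector
bundle whose rank is the length of $N$, and its fibre at $\alpha$ is
$N\otimes L_\alpha$. For fixed $u\in A$, the products
$\theta_u\theta_{\alpha-u}$ form a section of
\[
\O(\pi_1^*\Theta_u+m^*\Theta_{-u})\iso
\O(\pi_1^*\Theta+m^*\Theta)\otimes\pi_2^*\P_{-u}.
\]
Its restriction to $\Gamma\times A$ gives a section
\begin{equation}\label{eq:sigma}
\sigma_u\in H^0(A,\E(\O_\Gamma)\otimes\P_{-u}),\qquad
\sigma_u(\alpha)=(\theta_u\theta_{\alpha-u})|_\Gamma.
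\end{equation}

\subsection{Jacobians}\label{sec:jac}

Let $C$ be a smooth projective curve, with canonical divisor $K$, Jacobian $J$
and Abel--Jacobi map $\iota\colon C\to J$. If $C$ has genus $g$, the canonical
polarization $\lambda\colon J\to\widehat J$ is defined by the divisor
$W_{g-1}\subset\Pic^{g-1}(C)$ of effective classes. Besides the Albanese property
of $\iota$, we use the following two facts, valid in any characteristic.
\begin{enumerate}
\item[(J1)] The pullback $\iota^*\colon\widehat J\to J$ equals $-\lambda^{-1}$
\cite[\S6]{Mi}.
\item[(J2)] If $D$ has degree $g-1$ and $h^0(D)=1$, then $W_{g-1}$ is smooth at
$\O_C(D)$, and its tangent space there is the annihilator of $H^0(K-D)$ in
$H^0(K)^\vee$ \cite{Ke}.
\end{enumerate}
The next statement is well known (cf.~\cite[\S8.1]{PPmin}).

\begin{lem}\label{lem:AJ}
Let $C$ be an Abel--Jacobi curve in its Jacobian, of genus $g\ge2$. Then $T(C)$
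is irreducible of dimension $g-2$, and $C=\bigcap_{w\in T(C)}\Theta_w$ as
schemes.
\end{lem}

\begin{proof}
View $C$ inside $\Pic^1(C)$. The theta-translates are the divisors $W_{g-1}-N$
with $N\in\Pic^{g-2}(C)$. If a line bundle $M$ of degree $d\le g-1$ has no
sections, then $h^1(M)=g-1-d$. Adding $g-1-d$ general points lowers $h^1$ to
zero, so the resulting bundle is not in $W_{g-1}$. For $d=g-2$ this shows that
$T(C)$ is the locus $W_{g-2}$ of effective classes, which is irreducible of
dimension $g-2$. For $d=1$ it shows that the intersection in the statement equals
$C$ as a set.

It remains to see that the intersection has a one dimensional tangent space at
each $p\in C$. Choose a basis $\omega_1,\dots,\omega_{g-1}$ of $H^0(K-p)$ and
points $e_1,\dots,e_{g-1}$ such that $\omega_i(e_j)\ne0$ exactly when $i=j$. Put
$E_i=\sum_{j\ne i}e_j$. Then $H^0(K-p-E_i)$ is spanned by $\omega_i$. By (J2),
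the tangent space to $W_{g-1}-E_i$ at $p$ is the annihilator of $\omega_i$, and
these $g-1$ hyperplanes meet in a line.
\end{proof}

\section{Superabundance and a determinant}\label{sec:key}

For the rest of the paper, $\Gamma$ is theta-general and superabundant of degree
$g+2$, and $R=H^0(\O_\Gamma)$. Line bundles on $\Gamma$ are trivial, so
$\theta_y$ restricts to an element $\vartheta_y\in R$, defined up to a unit. A
\emph{flag} is a chain of ideals
\[
R=I_0\supset I_1\supset\dots\supset I_{g+2}=0,\qquad I_j/I_{j+1}\iso k(p_j).
\]
Every ideal belongs to some flag. Given a flag, let $\Gamma_j$ be the degree $j$
subscheme defined by $I_j$, and put
\[
T_j=T(\Gamma_j)\setminus T(\Gamma_{j+1})
=\{y\in A\mid\vartheta_y\in I_j\setminus I_{j+1}\}.
\]
For $j\le g$ this open subset of $T(\Gamma_j)$ is nonempty, by theta-generality.
Therefore
\begin{equation}\label{eq:dim}
\dim T_j\ge g-j\qquad(0\le j\le g).
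\end{equation}

\subsection{Ideals of small length}

\begin{lem}\label{lem:products}
For any flag, the following hold.
\begin{enumerate}
\item[(i)] If $\alpha\in\Delta(\Gamma_{j+1})$, and some section of $L_\alpha$
vanishes on $\Gamma_j$ but not on $\Gamma_{j+1}$, then
$\alpha\in\Delta(\Gamma_j)$.
\item[(ii)] For $j\le g+1$, the locus $\Delta(\Gamma_j)$ lies in a finite union
of theta-translates. Moreover $T_{g+1}=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the scheme $\Gamma_{j+1}$ imposes at most $j$ conditions on $L_\alpha$,
and $\Gamma_j$ imposes one fewer. Applying (i) to the section
$\theta_y\theta_{\alpha-y}$ gives
\[
\Delta(\Gamma_{j+1})\subseteq\Delta(\Gamma_j)\cup\Theta_{p_j-y}
\qquad\text{for } y\in T_j.
\]
As $\Delta(\Gamma_0)=\emptyset$, the first claim in (ii) follows by induction. A
point of $T_{g+1}$ would allow one more step, contradicting $\Delta(\Gamma)=A$.
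\end{proof}

\begin{prop}\label{prop:lengths}
\begin{enumerate}
\item[(i)] No ideal $(\vartheta_y)$ has length one.
\item[(ii)] There is a finite union $\Delta$ of theta-translates which contains
$y+z$ whenever the ideal $(\vartheta_y\vartheta_z)$ has length one.
\item[(iii)] The ideal $(\vartheta_u)$ has length two for only finitely many
$u\in A$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Otherwise $y\in T_{g+1}$ for a flag with $I_{g+1}=(\vartheta_y)$.

(ii) The ideals of length one are the lines in the socles of the local rings of
$\Gamma$. A plane in such a socle would be an ideal of length two, hence the
member $I_g$ of a flag, and any $y\in T_g$ would contradict (i). So $\Gamma$ has
only finitely many subschemes $\Gamma'$ of degree $g+1$. By
Lemma~\ref{lem:products}(ii) we can choose $\Delta$ containing all the loci
$\Delta(\Gamma')$. If $(\vartheta_y\vartheta_z)$ is the ideal of $\Gamma'$, then
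$y+z\in\Delta(\Gamma')$ by Lemma~\ref{lem:products}(i), since
$\Delta(\Gamma)=A$.

(iii) Such an ideal is isomorphic, as a module, to $\O_S$ for a subscheme
$S\subset\Gamma$ of degree two. Let $p\in S$. By Lemma~\ref{lem:theta}(i), the
ideal $(\vartheta_u\vartheta_y)$ has length one for general $y\in\Theta_p$. Hence
$\Theta_{p-u}=u+\Theta_p$ is a component of $\Delta$. This leaves finitely many
possibilities for $p-u$, and so for $u$.
\end{proof}

\subsection{The key lemma}

We now fix one flag.

\begin{lem}\label{lem:key}
There are a point $a\in A$, an integral curve $C\subset A$ with a dense open
subset $C^\circ\subseteq C\setminus\{a\}$, and an irreducible closed subset
$W\subset A$ of dimension $g-2$, with the following properties.
\begin{enumerate}
\item[(i)] For each $p\in C^\circ$, the Cartier divisor
$(\Theta_{q-p}-\Theta_{q-a})|_\Theta$ is independent of
$q\in C^\circ\setminus\{p\}$.
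\item[(ii)] For each $w\in W$, we have $C\subset\Theta_w$ and
$\vartheta_wI_{g-1}=0$.
\end{enumerate}
\end{lem}

\begin{rem}
For orientation, take $\Theta=W_{g-1}$ on a Jacobian, and $a,p,q$ on the curve.
Then $\Theta_{q-p}$ cuts out on $\Theta$ the sum of $W_{g-2}+p$ and
$K-q-W_{g-2}$. The second summand cancels in (i), leaving a divisor with a zero
along $W_{g-2}+p$ and a pole along $W_{g-2}+a$. This suggests looking for $W$
among the poles.
\end{rem}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $a=p_{g-1}$ and $b=p_g$, and choose $x\in T_g$. By
Proposition~\ref{prop:lengths} we have $(\vartheta_x)=I_g$, and
$(\vartheta_u)=I_{g-1}$ for all but finitely many $u\in T_{g-1}$. By
\eqref{eq:dim} there is an irreducible, locally closed curve $U$ consisting of
such points $u$. Note that $x\notin U$. Let $C^\circ=a+x-U$, and let $C$ be its
closure.

\smallskip
\emph{Step 1: the determinant.}
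Let $u,v\in U$ be distinct. The sections $\sigma_u,\sigma_v,\sigma_x$ of
\eqref{eq:sigma} take values in twists of the rank three bundle $\E(I_{g-1})$.
This bundle has the filtration
\[
\E(I_{g-1})\supset\E(I_g)\supset\E(I_{g+1}),
\]
whose first two quotients are $\O_A(\Theta_a)$ and $\O_A(\Theta_b)$. Locally on
$A$, trivialize the twists, and choose a frame $e_1,e_2,e_3$ such that $e_2,e_3$
span $\E(I_g)$ and $e_3$ spans $\E(I_{g+1})$. In this frame write
\[
\sigma_u=(u_1,u_2,u_3),\qquad
\sigma_v=(v_1,v_2,v_3),\qquad
\sigma_x=(0,x_2,x_3).
\]
Then $u_1$, $v_1$ and $x_2$ are local equations for $\Theta_{a-u}$,
$\Theta_{a-v}$ and $\Theta_{b-x}$, respectively. Furthermore,
\begin{equation}\label{eq:nonzero}
u_2\not\equiv0\ \text{ on }\Theta_{a-u},\qquad
x_3\not\equiv0\ \text{ on }\Theta_{b-x}.
\end{equation}
Indeed, the generator $\vartheta_u$ identifies $I_{g-1}/I_{g+1}$ with $\O_S$, for
a degree two scheme $S$ containing $a$. Both $u_1$ and $u_2$ vanish at $\alpha$
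if and only if $S\subset\Theta_{\alpha-u}$, so the first claim is
Lemma~\ref{lem:theta}(i). The second follows in the same way, using the generator
$\vartheta_x$ of $I_g$.

If the three sections spanned the fibre $I_{g-1}\otimes L_\alpha$ at a point
$\alpha\notin\Delta(\Gamma_{g-1})$, then $\Gamma$ would impose independent
conditions on $L_\alpha$. Since $\Delta(\Gamma_{g-1})\ne A=\Delta(\Gamma)$, their
determinant vanishes identically:
\[
x_3(u_1v_2-u_2v_1)=x_2(u_1v_3-u_3v_1).
\]
As $\Theta_{b-x}$ is a prime divisor, \eqref{eq:nonzero} shows that there is a
regular function $h$ with
\begin{equation}\label{eq:minors}
u_1v_2-u_2v_1=hx_2,\qquad u_1v_3-u_3v_1=hx_3.
\end{equation}
The first of these minors is the local expression of a global section of
\[
\det\E(I_{g-1}/I_{g+1})\otimes\P_{-u-v}\iso\O_A(\Theta_{a-u}+\Theta_{b-v}).
\]
It is nonzero, because its restriction to $H=\Theta_{a-u}$ is
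$-u_2v_1\not\equiv0$. Removing $\Theta_{b-x}$ from its divisor leaves an
effective divisor linearly equivalent, and hence equal, to $\Theta_{a+x-u-v}$.
Thus $h$ is a local equation for $\Theta_{a+x-u-v}$. We also see that neither $h$
nor $x_2$ vanishes identically on $H$.

\smallskip
\emph{Step 2: the divisor of $\rho$.}
Along $H$, both $\sigma_u$ and $\sigma_x$ take values in twists of $\E(I_g)$. So
$u_2|_H$ and $x_2|_H$ are local expressions of global sections of
$\O_H(\Theta_{b-u})$ and $\O_H(\Theta_{b-x})$. Their quotient
\[
\rho=x_2/u_2
\]
is a nonzero rational section of $\P_{u-x}|_H$, which does not depend on $v$.
Setting $u_1=0$ in \eqref{eq:minors}, we find
\begin{equation}\label{eq:rho}
v_1=-\rho h,\qquad x_3=\rho u_3\qquad\text{on }H.
\end{equation}
By the first equation, the divisor of $\rho$ is
$(\Theta_{a-v}-\Theta_{a+x-u-v})|_H$. Translating by $a-u$, we conclude that
$(\Theta_{u-v}-\Theta_{x-v})|_\Theta$ does not depend on $v$. With $p=a+x-u$ and
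$q=a+x-v$, this is (i).

\smallskip
\emph{Step 3: the poles of $\rho$.}
Fix $u\in U$. Since $u\ne x$, Lemma~\ref{lem:theta}(ii) shows that $\rho$ is not
everywhere regular. It fails to be regular exactly where $u_2$ does not divide
$x_2$ in $\O_H$, that is, on the support of the section $x_2|_Z$, where $Z$ is
the scheme $u_1=u_2=0$. By \eqref{eq:nonzero}, $Z$ is a local complete
intersection of codimension two in $A$, so it has no embedded points. The support
therefore contains an irreducible component of $Z$, of dimension $g-2$. Write
this component as $u+W$.

Let $w\in W$. If $u_3$ or $h$ were a unit at $u+w$, then $\rho$ would be regular
there, by \eqref{eq:rho}. So both vanish at $u+w$. The vanishing of $u_1,u_2,u_3$
says that $\vartheta_u\vartheta_w=0$, that is, $\vartheta_wI_{g-1}=0$. The
vanishing of $h$ says that $a+x-v\in\Theta_w$. This holds for all
$v\in U\setminus\{u\}$, so $C\subset\Theta_w$, and (ii) is proved.
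\end{proof}

\section{Schottky}\label{sec:schottky}

This section uses only part (i) of the key lemma. We show that the curve $C$
found there is an Abel--Jacobi curve.

\begin{proof}[Proof of part (1) of Theorem~\ref{thm}]
Let $f\colon\widetilde C\to C\subset A$ be the normalization. We shrink $C^\circ$
so that it is smooth, and view it also inside $\widetilde C$. Let $X$ be the
smooth locus of $\Theta$. For $t\in A$, let $D_t$ be the pullback of the divisor
$\Theta$ under
\[
X\times\widetilde C\to A,\qquad(y,q)\mapsto y+f(q)-t.
\]
A fibre $X\times\{q\}$ lies in $D_t$ if and only if $f(q)=t$, and on any other
fibre $D_t$ cuts out $\Theta_{f(q)-t}|_X$. Write the part of $D_t$ consisting of
fibres as $X\times B_t$, with $B_t$ a divisor on $\widetilde C$. For
$p\in C^\circ$ we have $B_p=p$. Otherwise $\Theta_{y-p}$ would contain the degree
two subscheme $2p\subset C$ for all $y\in X$, against
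Lemma~\ref{lem:theta}(i).

Fix $p\in C^\circ$, and let $G$ be the restriction to $X$ of the divisor in
Lemma~\ref{lem:key}(i). We claim that
\[
D_p-D_a=G\times\widetilde C+X\times(p-B_a).
\]
The difference of the two sides has no fibre as a component, and restricts to the
zero divisor on a general fibre. But distinct prime divisors dominating
$\widetilde C$ cut a general fibre in nonzero effective divisors without common
components. So the difference is zero.

Restricting the associated line bundles to a curve $\{y\}\times\widetilde C$, we
obtain $f^*\P_{a-p}\iso\O_{\widetilde C}(p-B_a)$. As $B_a$ does not depend on
$p$, it follows that
\begin{equation}\label{eq:abel}
f^*\P_{p-q}\iso\O_{\widetilde C}(q-p)\qquad\text{for all }p,q\in C^\circ.
\end{equation}

Let $J$ be the Jacobian of $\widetilde C$, with $\iota$ and $\lambda$ as in
Section~\ref{sec:jac}. Up to translation, $f=\psi\iota$ for a homomorphism
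$\psi\colon J\to A$. The classes $\O(p-q)$ with $p,q\in C^\circ$ generate $J$, so
\eqref{eq:abel} says that $\iota^*\widehat\psi\phi\psi=-1$. By (J1), this means
\[
\widehat\psi\phi\psi=\lambda.
\]
Hence $\lambda^{-1}\widehat\psi\phi$ is a left inverse to $\psi$, and
$A=J\times A'$ with $A'=\Ker(\widehat\psi\phi)$. The component
$A'\to\widehat J$ of $\phi$ is zero, and by symmetry so is the component
$J\to\widehat{A'}$. Thus $(A,\Theta)$ is a product of principally polarized
abelian varieties. Now $J\ne0$, because $f$ is not constant, so
indecomposability gives $A'=0$. Therefore $\psi$ is an isomorphism of polarized
abelian varieties, under which $f$ is a translate of the embedding $\iota$. In
particular $C$ is smooth, and is an Abel--Jacobi curve.
\end{proof}

\section{Castelnuovo}\label{sec:castelnuovo}

\begin{proof}[Proof of part (2) of Theorem~\ref{thm}]
We show that $\Gamma$ lies on the Abel--Jacobi curve $C$ just obtained. By
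Lemma~\ref{lem:key}(ii) we have $W\subseteq T(C)$. So Lemma~\ref{lem:AJ} gives
$W=T(C)$, and
\begin{equation}\label{eq:cut}
C=\bigcap_{w\in W}\Theta_w
\end{equation}
as schemes. The ideal $I\subseteq R$ of $C\cap\Gamma$ is thus generated by the
elements $\vartheta_w$ with $w\in W$. Again by Lemma~\ref{lem:key}(ii), it
satisfies $I\cdot I_{g-1}=0$.

Suppose that $I\ne0$. Then there is an index $j$, with $0\le j\le g-2$, such that
\[
I\cdot I_j\ne0,\qquad I\cdot I_{j+1}=0.
\]
Let $y\in T_j$, so that $I_j=k\vartheta_y+I_{j+1}$. For $w\in W$, the ideal
$\vartheta_wI_j$ is then spanned over $k$ by $\vartheta_y\vartheta_w$. This
product is nonzero for some $w\in W$, hence for general $w\in W$, and when
nonzero it generates an ideal of length one. By
Proposition~\ref{prop:lengths}(ii),
\[
y+W\subseteq\Delta=\Theta_{t_1}\cup\dots\cup\Theta_{t_n},
\]
where the points $t_i$ do not depend on $y$. As $W$ is irreducible,
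$y+W\subseteq\Theta_{t_i}$ for some $i$, and by \eqref{eq:cut} this means that
$y+t_i\in C$.

So $T_j$ is contained in finitely many translates of the curve $C$. But
$\dim T_j\ge g-j\ge2$ by \eqref{eq:dim}. This contradiction shows that $I=0$,
that is, $\Gamma\subset C$.
\end{proof}

\end{document}
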